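\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gquot}{/\!\!/}

\title[Counting the line sections of a smooth plane curve]{Counting the line sections with fixed invariants of any smooth plane curve}
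\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every smooth plane curve of degree at least five, we count the lines which cut out the same configuration of points as a general line. For a quintic the answer is $420$, less an explicit contribution from each higher flex. From degree six on it is the order of the automorphism group, and the line sections determine the curve.
\end{abstract}
\maketitle

\section*{Introduction}

A complex plane curve $D$ of degree $d$ cuts $d$ points on a line. The projective invariants of these points define a rational map
$$\phi:\check\bP^2\dashrightarrow M_d:=\Sym^d\bP^1\gquot\PGL(2).$$
Cadman and Laza \cite{CL} proved that $\phi$ has degree $420$ when $D$ is a smooth quintic meeting every line in at least three points. They found degree $150$ for the Fermat quintic, and they raised the question of the degree of $\phi$ onto its image for larger $d$. We settle the problem for all smooth curves. Let $n_m$ be the number of points at which $D$ meets its tangent line with multiplicity exactly $m$.

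\begin{mainthm}
Let $D$ be any smooth plane curve of degree $d\ge5$. Then $\phi$ is generically finite onto its image, and its degree is as follows.
\begin{enumerate}
\item If $d=5$, then $\deg\phi=420-10n_4-18n_5$.
\item If $d\ge6$, then $\deg\phi=|\Aut(D)|$. Moreover, a smooth curve $D'$ of degree $d$ whose map $\phi'$ has the same image closure is projectively equivalent to $D$.
\end{enumerate}
\end{mainthm}

In particular, the degree for a smooth quintic lies between $150$ and $420$, and it is $420$ exactly when all flexes are ordinary. Part (1) also shows that the bound $d\ge6$ in (2) is optimal. For $d\ge7$ we prove (2) for every reduced curve whose partial derivatives have no syzygy of degree at most two.

\smallskip

Generic finiteness for smooth curves is due to Aluffi--Faber \cite[Prop.~4.2]{AF}, and Patel--Riedl--Tseng \cite{PRT} determined the singular curves for which it fails. The earlier results on the degree that we know of concern general hypersurfaces. Patel \cite{P} proved that the moduli map for linear sections of a general hypersurface of degree $d>2r+1$ in $\bP^r$ is generically injective. For $r=2$ this gives $\deg\phi=1$ for a general curve of degree $d\ge6$. For general hypersurfaces of degree $2r+1$, Patel expressed the degree through numbers of special lines, and Lee--Patel--Spink--Tseng \cite{LPST} gave an explicit formula. When $d=6$, $\phi$ is the moduli map of the genus two curves on a K3 double plane, whose ramification for general $D$ was studied by Faro--Gounelas \cite{FG}.

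\smallskip

The three ranges of $d$ need different arguments. For quintics we resolve $\phi$ and compute a self-intersection number, following the first method of \cite{CL}. For $d\ge7$ we show that the tangent plane to the image remembers the first order motion of the line. This is in the spirit of Donagi's infinitesimal approach to Torelli theorems \cite{Do}, and the Grauert--M\"ulich theorem enters as it does in \cite{HMNW,PRT}. For sextics this first order statement fails, and most of the paper is devoted to them. We show that an unexpected coincidence of line sections forces $\phi$ to be heavily ramified. Restricting to the dual curve, we find that only the Fermat sextic has that much ramification, and we treat it by hand.

\smallskip

Throughout, $F$ is an equation of $D$, and $m(p)$ is the order of contact of the tangent line at $p\in D$. For smooth $D$ we use the Pl\"ucker relation
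$$\sum(m-2)n_m=3d(d-2).$$
The \emph{type} of a line is the list of its intersection multiplicities with $D$.

\section{First Case: Quintics}

\subsection{Resolution of the map $\phi$}
Let $D$ be smooth of degree $d\in\{5,6\}$. At a point $p$ with $m=m(p)$, choose affine coordinates in which
\begin{equation}\label{local}
F=X^m-Y+(\text{terms of higher weight}),\qquad \mathrm{wt}\,X=1,\quad \mathrm{wt}\,Y=m.
\end{equation}
The lines near the tangent line are $Y=aX+b$. The unstable line sections are cut by the tangent lines with $m>d/2$. Let $\tilde\bP$ be the blow-up of $\check\bP^2$ at these points, with weights $(m-1,m)$ on $(a,b)$. The exceptional curves satisfy $E_p^2=-1/(m(m-1))$. Let $H$ be the pull-back of the class of a line.

\begin{prop}\label{res}
The map $\phi$ extends to a morphism $\tilde\phi:\tilde\bP\to M_d$. The invariants of degree $k$ pull back to sections of $k\Lambda$, where
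$$\Lambda=\tfrac d2H-\sum_{m(p)>d/2}\left(m(p)-\tfrac d2\right)E_p.$$
\end{prop}

\begin{proof}
Orbifold charts along $E_p=\{\epsilon=0\}$ are given by $a=\epsilon^{m-1}\alpha$, $b=\epsilon^m\beta$, with $\alpha=1$ or $\beta=1$. Put
\begin{equation}\label{rescale}
f=\epsilon^{-m}F(\epsilon\xi,a\epsilon\xi+b)=\xi^m-\alpha\xi-\beta+O(\epsilon).
\end{equation}
At $\epsilon=0$ the finite roots have multiplicity at most two, and $\infty$ has multiplicity $d-m\le2$. So $f$ is stable. An invariant $I$ of degree $k$ defines a form of degree $kd/2$ on $\check\bP^2$, and $I(F|_L)=\epsilon^{k(m-d/2)}I(f)$.
\end{proof}

\subsection{Computation of the degree}

\begin{corollary}
For a smooth quintic, $\deg\phi=420-10n_4-18n_5$.
\end{corollary}

\begin{proof}
The invariants of degrees $4,8,12$ identify $M_5$ with $\bP(1,2,3)$ (see \cite[\S1.1]{CL}). There $\sO(1)^2=1/6$, and $\tilde\phi^*\sO(1)=4\Lambda$. Hence
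$$\deg\phi=96\Lambda^2=600-24\sum_{m\ge3}\frac{(2m-5)^2}{m(m-1)}n_m=600-4n_3-18n_4-30n_5.$$
Now substitute $n_3=45-2n_4-3n_5$. The result is positive, so $\phi$ is dominant.
\end{proof}

\section{Second Case: Degree at Least Seven}

\subsection{Infinitesimal analysis}
Let $D$ be reduced. Parametrize a line $L$ by a linear map $A:\bC^2\to\bC^3$, and choose a vector $\mathbf n$ outside its image. Put
$$f=F\circ A,\qquad G=(\partial_{\mathbf n}F)\circ A,\qquad R=\bC[x,w]/(f_x,f_w).$$
If $L$ moves with velocity $\theta$, then $\theta A=Ab_\theta+\lambda_\theta\mathbf n$ for a $2\times2$ matrix $b_\theta$ and a linear form $\lambda_\theta$. The map $\theta\mapsto\lambda_\theta$ is an isomorphism from $T_L\check\bP^2$ to $R_1$, and $\theta f=\lambda_\theta G$ in $R_d$. If $f$ has at least three distinct roots, $R_d$ is the tangent space of a slice to its orbit. So the differential of the map to the slice is multiplication by $G$ (compare \cite[Lemma 3.2]{FG}).

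\begin{lemma}\label{GM}
Suppose that $d\ge2k+3$ and that the partials of $F$ have no nonzero syzygy of degree at most $k$. Then $G:R_k\to R_{d-1+k}$ is injective for general $L$.
\end{lemma}

\begin{proof}
The syzygy bundle $\ker(\sO^3\to\sO(d-1))$ restricts on a general line to the syzygy bundle of $(f_x,f_w,G)$. Write the restriction as $\sO(-i)\oplus\sO(-j)$, with $i\le j$ and $i+j=d-1$. If $i\le k$, then $j\ge i+2$. By the Grauert--M\"ulich theorem \cite[II, Thm.~2.1.4]{OSS}, the summand $\sO(-i)$ then comes from a subsheaf $\sO(-i)$ on $\bP^2$. This is a syzygy of degree $i$.
\end{proof}

A smooth curve has no syzygy of degree less than $d-1$. Taking $k=1$, we see that its map $\phi$ is generically finite for all $d\ge5$.

\subsection{Correspondences}\label{corr}
Let $D'$ be a second reduced curve of degree $d$, and assume that $\phi$ is generically finite. Consider the triples $(L,L',\gamma)$, where $L$ is transverse to $D$ and $\gamma:L\to L'$ is an isomorphism taking $D\cap L$ to $D'\cap L'$. A \emph{correspondence} is an irreducible component $Z$ of the variety of triples on which $L$ is general. Then $\phi'(L')=\phi(L)$ sweeps out a surface. So $L'$ is also general, $Z$ is a surface, and the roles of $D$ and $D'$ are symmetric.

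We call $Z$ \emph{linear} if all its maps $\gamma$ are restrictions of one element of $\PGL(3)$. This element then takes $D$ to $D'$. If all correspondences are linear, part (2) of the Main Theorem follows. Indeed, for $D'=D$ the general fiber of $\phi$ is a free orbit of $\Aut(D)$, and any $D'$ with the same image closure admits a correspondence with $D$.

Near a general point of $Z$, choose parametrizations $A,A'$ compatible with $\gamma$ and such that $F\circ A=F'\circ A'=f$. They lift $\gamma$ to a linear map $\hat\gamma=A'A^{-1}$. Define $T\in\mathrm{GL}(R_1)$ by $T(\lambda'_\theta)=\lambda_\theta$. Then $T(\lambda)G=\lambda G'$ in $R_d$ for all $\lambda$, and so
\begin{equation}\label{q}
qG=0\ \text{ in }R_{d+1},\qquad\text{where}\quad q=wT(x)-xT(w).
\end{equation}

\begin{lemma}\label{linear}
Let $d\ge5$. Either of the following conditions implies that $Z$ is linear.
\begin{enumerate}
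\item For general $\mathbf v\in\bC^3$, the vector $\hat\gamma(\mathbf v)$ is locally constant as $L$ turns about $\mathbf v$.
\item The form $q$ vanishes identically on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (1), $\hat\gamma(\mathbf v)$ is locally a function of $\mathbf v$ alone. This function is linear on an open set of planes, so its second derivatives vanish and it is linear. It is invertible because $L'$ varies.

Under (2), $T$ is scalar. Take a basis $\theta_1,\theta_2$ of tangent vectors, and for $\xi\in\bC^2$ put $\theta_\xi=\lambda_{\theta_2}(\xi)\theta_1-\lambda_{\theta_1}(\xi)\theta_2$. Then $(\theta_\xi A)\xi=Ab(\xi)$ and $(\theta_\xi A')\xi=A'b'(\xi)$, with $b,b'$ quadratic in $\xi$. Differentiating $F(A\xi)=F'(A'\xi)$ shows that $b-b'$ is a syzygy of $f_x,f_w$. These forms are coprime of degree at least four, so $b=b'$. Thus the tangent vector $(\theta_\xi,-b(\xi))$ to $Z\times\bC^2$, which spans the kernel of the differential of $A\xi$, also kills $A'\xi$. This is (1).
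\end{proof}

\begin{thm}\label{seven}
Let $D,D'$ be reduced of degree $d\ge7$, and suppose that the partials of $F$ have no nonzero syzygy of degree at most two. Then every correspondence is linear. In particular, the Main Theorem holds for $d\ge7$.
\end{thm}

\begin{proof}
Lemma \ref{GM} with $k=2$ and \eqref{q} give $q=0$.
\end{proof}

\begin{remark}
Some hypothesis on $D$ is needed. Let $D$ be a union of $k\ge3$ conics in a general pencil. Its line sections are the preimages of $k$ fixed points of $\bP^1$ under double covers with general branch points. So the image of $\phi$ does not record the position of the three singular conics of the pencil, and does not determine $D$.
\end{remark}

\section{Third Case: Sextics}

From now on $D$ and $D'$ are smooth sextics. For general $L$ the syzygy bundle splits as $\sO(-2)\oplus\sO(-3)$, so the kernel of $G:R_2\to R_7$ is a line, and \eqref{q} no longer forces $q=0$.

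\subsection{Invariants of tangent sections}\label{tangent}
By the implicit function theorem, a family of binary sextics near one with a marked root of multiplicity exactly two has a normal form
\begin{equation}\label{normal}
vw^6+x^2w^4+u_2x^4w^2+u_3x^5w+u_4x^6.
\end{equation}
It is unique up to the action of $\bC^*$ on $(v,u_2,u_3,u_4)$ with weights $(-2,2,3,4)$.

At $p\in D$ take coordinates \eqref{local}, in which $D$ is a graph $Y=h(X)$. Put $\delta=\epsilon$ if $p$ is a flex, and $\delta=1$ otherwise. Let $U_p$ be the germ, with coordinates $(\epsilon,t)$, of the family of lines
$$X=\epsilon+\delta\xi,\qquad Y=h(\epsilon)+h'(\epsilon)\delta\xi+\delta^mt.$$
For $m\ne3$ this is a chart of $\tilde\bP$. The form $f=\delta^{-m}F$ is holomorphic on $U_p$. It has a double root at $\xi=0$ when $t=0$, and $v$ is a unit times $t$.

Restrict to $t=0$ and take $x=\xi$ in \eqref{normal}. The expressions $u_i(d\epsilon/\delta)^i$ glue to sections
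$$u_i\in H^0(D,\omega^i),\qquad \omega=K_D\Big(\sum_{m(p)\ge3}p\Big),\qquad \ell:=\deg\omega=18+\sum_{m\ge3} n_m.$$
Their common zeros are the points with $m(p)=2$ on lines of type $(4,2)$. We call these \emph{base points}, and denote their number by $y\le n_4$. At a flex, $f=(1+\xi)^m-1-m\xi$. So the leading coefficients of the $u_i$ depend only on $m$, and $(u_2:u_3:u_4)$ is the point $o_m\in\bP(2,3,4)$ given by
$$o_3=(-6:8:-3),\quad o_4=(0:-4:3),\quad o_5=(2:-\tfrac85:-\tfrac75),\quad o_6=(3:\tfrac45:\tfrac35).$$
The values of $u_4/u_2^2$ at these points are $-\frac1{12},\infty,-\frac7{20},\frac1{15}$.

The invariants of binary sextics of degree $k=2,4,6$ form spaces of dimension $1,2,3$, and the discriminant has degree $10$ (see \cite{E}). So restriction to $v=0$ identifies these spaces with the polynomials of weight $k$ in the $u_i$. The dual curve $\check D$ is irreducible of degree $30>3k$. Hence:
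\begin{itemize}
\item[$(*)$] if a polynomial of weight $2$, $4$ or $6$ in the $u_i$ vanishes on $D$, then the corresponding invariant vanishes on every line section of $D$.
\end{itemize}
The quadratic invariant of $P=\sum P_n\xi^n$ is
$$I_2=120P_0P_6-20P_1P_5+8P_2P_4-3P_3^2,$$
and it restricts to $8u_2$. We also put
$$\Theta=3u_3\,du_2-2u_2\,du_3\in H^0(D,K_D\otimes\omega^5).$$

\subsection{Three special families}
We write $c_{ij}$ for the coefficient of $X^iY^j$ in \eqref{local}, and $W$ for the third homogeneous coordinate. The substitutions $W\mapsto W+cX$, $X\mapsto X+cY$ and $W\mapsto W+cY$ will each be used to remove one coefficient.

\begin{lemma}\label{u2}
The section $u_2$ is not identically zero.
\end{lemma}

\begin{proof}
Suppose it is. Then every flex has $m=4$, and by $(*)$ the polynomial $\Phi(a,b)=I_2(F(X,aX+b))$ vanishes identically. At a flex arrange $c_{50}=c_{31}=c_{02}=0$. The coefficient of $a$ in $\Phi$ gives $c_{11}=0$. Put $s=c_{12}$ and $t=c_{03}$.

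If $c_{21}=0$, the coefficients of $b,a^2,ab,b^2,a^4$ give $c_{60}=c_{41}=c_{22}=0$, $c_{51}=4s/25$ and $c_{23}=3s^2/20$. The coefficient of $b^3$ is then $-2s^2$. So $c_{51}=0$, and $D$ is singular at $(X:Y:W)=(1:0:0)$.

Otherwise rescale so that $c_{21}=10$. The coefficients of the indicated monomials in $\Phi$ give, in turn,
$$\begin{array}{rl@{\qquad}rl}
b:&c_{60}=2/3,& a^2:&c_{41}=15,\\
ab:&c_{51}=4s/25,& b^2:&c_{22}=-150,\\
a^3:&c_{32}=3s,& a^2b:&c_{42}=75+3t/10,\\
ab^2:&c_{13}=-10s,& a^4:&c_{23}=3t+3s^2/20,\\
a^3b:&c_{33}=20s/3,& a^2b^2:&48c_{04}=90000+360t-27s^2,\\
a^5:&c_{14}=3st/10,& a^4b:&c_{24}=s^2/2-45t-4c_{04},\\
a^6:&c_{05}=3t^2/20,& b^3:&s^2=64t-6000,\\
a^3b^2:&s(s^2-24t-4000)=0.
\end{array}$$
If $s=0$, then $t=375/4$, and the coefficient of $a^2b^3$ becomes
$$80c_{05}+24tc_{42}-32c_{41}c_{04}-4c_{22}c_{23}+240c_{24}=-4218750\ne0.$$
So $t=250$ and, after changing the sign of $X$ if necessary, $s=100$. The coefficients of $a^5b$ and $b^6$ give $c_{15}=0$ and $c_{06}=-6250/3$. Therefore
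$$F\equiv\tfrac23(X+5Y)^5(X-Y)+15Y(X+5Y)^4W\pmod{W^2},$$
and $D$ is singular at $(5:-1:0)$.
\end{proof}

\begin{lemma}\label{special}
Suppose that $D$ has a flex with $m\ge5$.
\begin{enumerate}
\item The function $u_3^2/u_2^3$ is not constant; that is, $\Theta\ne0$.
\item If $u_4/u_2^2$ is constant, then $D$ is the Fermat sextic.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the two functions is a constant $c$. Let $\Psi$ be the invariant restricting to $u_3^2-cu_2^3$ or to $u_4-cu_2^2$. By $(*)$ it vanishes on all line sections, and hence on the forms \eqref{rescale}.

\emph{Step 1 (first order conditions).} At the flex arrange $c_{60}=c_{41}=c_{51}=0$ if $m=5$, and $c_{11}=c_{51}=c_{02}=0$ if $m=6$. The remaining monomials $X^iY^j$ have distinct weights, and satisfy $j\ge1$, $i\le4$ and $m-3\le i+j\le6$. Let $X^iY^j$ be the first that occurs, and let $m+k$ be its weight. Expand $\Psi(f)=0$ to order $\epsilon^k$ at $f_0=\xi^m-m\xi+m-1$. This shows that $d\Psi_{f_0}$ kills
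$$P^{ij}=\xi^i(m\xi-m+1)^j.$$

The functional $d\Psi_{f_0}$ is nonzero, and it kills $1$, $\xi$ and the Jacobian ideal of $f_0$. Modulo these, sextics form a plane with coordinates $(\mu(P),P_3)$, where
$$\mu(P)=P_2+25P_6\quad(m=5),\qquad \mu(P)=P_4\quad(m=6).$$
The normal form of $f_0$ has $x=\xi-1$ and $w=1+\frac{m-2}{12}x$. In case (1), $d\Psi$ kills $x^6$, so it is proportional to $\mu+2P_3$ for $m=5$ and to $4\mu+3P_3$ for $m=6$. In case (2), it kills $x^5w$, so it is proportional to $\mu$.

Let $m=5$. If $i+j=6$, then $\mu(P^{ij})$ is odd, so both functionals are nonzero. If $i+j\le5$ and $i\le2$, then $\mu\ne0$ and $P_3/\mu=-\frac54\cdot\frac{i+j-2}{3-i}\ne-\frac12$. There remain $X^3Y$ and $X^3Y^2$, for which $\mu=0\ne P_3$.

Let $m=6$. If $i=4$, then $P_3=0\ne\mu$. If $i\le3$, then $P_3\ne0$ and $\mu/P_3=-\frac65\cdot\frac{i+j-3}{4-i}\ne-\frac34$. Here $\mu=0$ only for $X^2Y$, $XY^2$ and $Y^3$.

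In case (1) no monomial can occur, so $F=X^mW^{6-m}-YW^5$ is singular. This proves (1).

In case (2) all flexes have the same $m$, because the values of $u_4/u_2^2$ at the $o_m$ are distinct. At each flex $p$ the number $k=k_p$ lies in $\{3,8\}$ if $m=5$, and in $\{2,7,12\}$ if $m=6$. Since $P_3\ne0$ for these monomials, the tangent section moves in moduli to order exactly $\epsilon^{k_p}$. So $k_p$ is the local degree of $u_3^2/u_2^3$ at $p$.

\emph{Step 2 ($k_p\ne2$).} For $m=6$, $\Psi$ is the catalecticant $\det(A_{i+j})_{0\le i,j\le3}$, where $A_n=P_n/\binom6n$. Indeed, this quartic invariant also vanishes on $\xi^6-\alpha\xi-\beta$, while $I_2$ does not. Write
$$F=X^6-Y(1+c_2X^2+c_3X^3+c_4X^4)+O(Y^2),$$
and restrict to the lines $Y=s(1+aX)$. The coefficient of $s^3$ shows that $\det(A_{i+j})_{0\le i,j\le2}=0$ for the polynomial $(1+aX)(1+c_2X^2+c_3X^3+c_4X^4)$. The coefficients of $a^3,a^2,1$ give $c_3=0$, $4c_4=-3c_2^2$ and $c_2(15c_4-c_2^2)=0$. So $c_2=0$.

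\emph{Step 3 (residues).} On a tangent line in normal form, $G=F_Y$ is nonzero at $x=0$. Modulo $f_x,f_w$ it is therefore a unit times
$$g=w^5+g_3x^3w^2+g_4x^4w+g_5x^5,\qquad g_i\in H^0(D,\omega^i).$$
The derivative of the normal form along $\delta\,\partial_\epsilon$ is $-2xg\in R_6$. Viewing $\Theta$ as a section of $\omega^6$, we get
$$\Theta=4u_2g_4-6u_3g_3+(\text{a polynomial of weight $6$ in the $u_i$}).$$
Next, $d\Psi(wg)=0$, and $4x^3w^3=-2u_2x^5w-u_3x^6$ in $R_6$. It follows that $u_3g_3+8cu_2g_4$ is also a polynomial of weight $6$, hence a combination of $u_3^2$ and $u_2^3$. There are no base points, so $u_2$ and $u_3$ have no common zero. As $c\ne0$, we can solve for $g_3,g_4$ in terms of one section of $\omega$, and we find
$$\Theta=P(u_2,u_3)+u_2u_3\,\kappa,\qquad \kappa\in H^0(D,\omega),$$
where $P$ is a linear combination of $u_3^2$ and $u_2^3$.

As a section of $\omega^6$, $\Theta$ vanishes to order $k_p$ at the flex $p$. So the one-form $\kappa$ has the same residue at every flex, and by the residue theorem this residue is zero. Thus $P$ vanishes at $o_m$. Then $P$, and with it $\kappa$, vanishes to order at least $k_p$ at $p$. For $m=5$ there are $24$ flexes and $\ell=42$; for $m=6$ there are $18$ flexes and $\ell=36$. In both cases $\sum k_p>\ell$, so $\kappa=0$ and $\Theta=P$.

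At a zero of $P$ which is not a flex, $\Theta=-(u_2^4/u_3)\,d(u_3^2/u_2^3)$ would vanish to lower order than $P$. So there is no such zero, and $\sum k_p=6\ell$. For $m=5$ this is impossible, since $252>8\cdot24$. For $m=6$ it forces every $k_p$ to be $12$.

Finally, $\mu(P^{ij})\ne0$ for all monomials of weight greater than that of $Y^3$. So the identity $\Psi(f)=0$ determines their coefficients recursively from $c_{03}$, which can be scaled to $1$. There is thus at most one such curve. The Fermat sextic is one, since its line sections are sums of three sixth powers.
\end{proof}

\subsection{An inequality for nonlinear correspondences}
The discriminant cuts on $\tilde\bP$ the divisor
$$\sD=\tilde D+\sum_{m(p)=4}c_pE_p\equiv10\Lambda,$$
where $\tilde D$ is the strict transform of $\check D$. The branches of $\check D$ through the tangent line at $p$ have total weighted multiplicity $12$ for type $(4,1,1)$ and $12+3$ for type $(4,2)$. So $c_p=2$ and $c_p=5$ respectively. By \eqref{rescale} and Lemma \ref{u2}:
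\begin{itemize}
\item[$(**)$] the curves in $\tilde\bP$ on which both $\disc$ and $I_2$ vanish are exactly the $E_p$ with $m(p)=4$.
\end{itemize}

\begin{lemma}\label{nopole}
If there is a nonlinear correspondence, then both $D$ and $D'$ have a flex with $m\ge5$.
\end{lemma}

\begin{proof}
Suppose that $D'$ has none. Normalize $\check\bP^2$ in a finite extension of $\bC(Z)$ over which $\hat\gamma$ is defined. At the general point of any curve on this surface, $F|_L$ is stable. By $(**)$, $L'$ does not specialize there to a tangent line with $m=4$. So $F'|_{L'}$ specializes to a semistable form, which lies in the same stable orbit. The action on stable forms is proper, so $\hat\gamma$ has no pole. Thus $\hat\gamma(\mathbf v)$ is a regular function on the complete curve of lines through $\mathbf v$, and Lemma \ref{linear}(1) applies.
\end{proof}

Along $E_p$ take $f$ as in \eqref{rescale}, and $G=F_Y(\epsilon\xi,a\epsilon\xi+b)$. Then $xG,wG\in R_6$ are the images of a basis of the vector fields tangent to $E_p$, because $\epsilon^{1-m}da$ and $\epsilon^{-m}db$ form a basis of $\Omega^1(\log E_p)$. We define two divisors on $\tilde\bP$, and \emph{omit from both the $E_p$ with $m(p)=4$}.

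The first, $\sJ$, is the divisorial part of the zero scheme of the functional
$$\nu(P)=\det(P,\,xG,\,wG,\,xf_x,\,wf_x,\,xf_w,\,wf_w)$$
on sextics. For the second, let $C$ be a curve not contracted by $\tilde\phi$. Near a general point of $C$, the map from $\tilde\bP$ to the normalization of its image in a slice has the form $(s,t)\mapsto(s,t^{e_C})$. Put
$$\sR=\sum(e_C-1)C+\sum_{m(p)\ge5}E_p.$$
Then $\sR\le\sJ$.

\begin{prop}\label{ineq}
If there is a nonlinear correspondence, then, after possibly exchanging $D$ and $D'$,
$$(\sJ+\sR)\cdot\sD\ \ge\ 630-\tfrac52n_4-\tfrac52y-7n_5-13n_6.$$
\end{prop}

\begin{proof}
Replace $Z$ by a normal projective surface, generically finite over it, which maps to $\tilde\bP$ and $\tilde\bP'$ and on which the orbifold bundles below become bundles. The two classes $\Lambda$ agree on $Z$. We only use intersection numbers with $\Lambda$, so we ignore all curves contracted in $M_6$. Along any other curve both sextics are stable, and $\gamma$ extends to an isomorphism. We compare $q$, which is nonzero by Lemma \ref{linear}, with a second solution of \eqref{q}.

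\emph{Step 1 (the covariant $Q$).} For an octic $P$, let $\chi(P)$ be the determinant of $P$ and the eight octics $x^iw^{3-i}f_x$, $x^iw^{3-i}f_w$. When $\disc f\ne0$, $\chi(QP)$ is the perfect pairing $R_2\times R_6\to R_8\cong\bC$. Define a quadratic form $Q$ by
$$\chi(QP)=\disc(f)\,\nu(P)\quad\text{for all sextics }P.$$
It has degree $6$ in $f$ and $2$ in $G$. Since $\nu(xG)=\nu(wG)=0$, we have $QG=0$ in $R_7$, so $Q$ is proportional to $q$.

Off the discriminant, $Q$ and $\nu$ have the same zeros. Near a form with just one double root, use slice coordinates $(v,z_1,z_2)$. The determinant of the pairing is a unit times an invariant of degree $24-4$ which vanishes only on the discriminant, so it is a unit times $v^2$. On $v=0$, $\chi$ is a nonzero multiple of evaluation at the double root. Hence the coefficients of $Q$ generate the same ideal as the values on $(xG,wG)$ of
$$dv\wedge dz_1,\qquad dv\wedge dz_2,\qquad v\,dz_1\wedge dz_2.$$
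Neither $\tilde D$ nor $E_p$ is contracted, by Lemmas \ref{special} and \ref{nopole} and by \eqref{rescale}. So $Q$ has order $0$ along $\tilde D$, and order $c_p$ along $E_p$ when $m(p)=4$. Thus
$$\dv Q=\sJ+\sum c_pE_p.$$

\emph{Step 2 (the poles of $q$).} Near a general point of a curve on $Z$, the surfaces $\tilde\bP$ and $\tilde\bP'$ have the same image in the slice. Let $\pi,\pi'$ be the maps to its normalization. Then $T=(d\pi)^{-1}d\pi'$, in bases of vector fields tangent to the exceptional curves. So the pole of $T$ has order at most $e_C-1$ along a nonexceptional curve $C$, and at most $e_C$ along an exceptional one.

If $C=E_p$ with $m(p)=4$, then the curve is exceptional on both sides by $(**)$. Both differentials are then isomorphisms of logarithmic tangent bundles, and $T$ has no pole. Hence $\dv q\ge-\sR$.

\emph{Step 3 (degrees).} Let $\sS$ be the rank two bundle on $\tilde\bP$ whose fibers carry the forms $f$. Along $E_p$ it is the tautological bundle with one basis vector multiplied by $\epsilon$, so $c_1(\sS^*)=H+\sum E_p$. The form $f$ is a section of $\Sym^6\sS^*(-\sum m(p)E_p)$, whose slope $c_1/\mathrm{rank}$ is $\Lambda$. Modulo $f_x,f_w$, the form $G$ is a section of $\Sym^5\sS^*(-H)$, whose slope is
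$$\Pi=\tfrac32H+\tfrac52\sum E_p.$$
So $Q$ and $q$ are sections of twists of $\Sym^2\sS^*$ of slopes $6\Lambda+2\Pi$ and $\Pi'-\Pi$. As they are proportional, $\dv Q-\dv q$ is the difference of these slopes.

Order the two curves so that $\Pi'\cdot\Lambda\le\Pi\cdot\Lambda$ on $Z$. Then, on $\tilde\bP$,
$$\Big(\sJ+\sR+\sum c_pE_p\Big)\cdot10\Lambda\ \ge\ (6\Lambda+2\Pi)\cdot10\Lambda=630-\tfrac56n_4-7n_5-13n_6.$$
Here we used $10\Lambda\cdot E_p=\frac56,1,1$ for $m=4,5,6$. Finally, $\sum c_p=2n_4+3y$.
\end{proof}

\subsection{Restriction to the dual curve}
Assume that $\Theta\ne0$, and let $\theta_p$ be its order at $p$ as a section of $K_D\otimes\omega^5$. Then
$$\sum\theta_p=108+5\sum_{m\ge3}n_m.$$
Let $S$ be the normalization of the image of $\tilde\phi$, and let $B$ be the normalization of the image of $\tilde D$ in $S$. Let $N$ be the degree of $D\to B$, and $e_p$ its ramification indices. Rational functions of weight zero in the $u_i$ are functions on $B$.

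We define numbers $\rho_p\le e_p$. Put $\rho_p=1$ at base points, and $\rho_p=e_p$ if $m(p)=3$ or $4$. At all other points, $U_p$ maps finitely to a slice with coordinates $(v,z_1,z_2)$. Let $\pi:U_p\to S_p$ be the map to the normalization of the image, and let $\rho_p$ be the degree of $\{v=0\}$ onto its image in $S_p$.

Let $i_p$ be the intersection number of $\sJ+\sR$ with the branch of $\tilde D$ given by $p$. If $p$ is a base point, include in $i_p$ the intersection with the component $5E$ of $\sD$ lying over the same line.

\begin{lemma}\label{bounds}
We have $(\sJ+\sR)\cdot\sD=\sum i_p$, and
$$i_p\le\begin{cases}
\theta_p+\rho_p-1&\text{if $m(p)=2$ and $p$ is not a base point,}\\
\theta_p+\rho_p+1&\text{if $m(p)\ge5$ or $p$ is a base point,}\\
\theta_p-\rho_p+1&\text{if $m(p)=3$ or $4$.}
\end{cases}$$
\end{lemma}

\begin{proof}
First let $p$ be a point for which $S_p$ is defined, and use $(\epsilon,v)$ as coordinates on $U_p$. The functions $\delta\,\partial z_i/\partial\epsilon$ are among the coefficients of $\nu$, and $\Theta$ is a combination of $dz_1,dz_2$ with regular coefficients. So $\sJ$ contributes at most $\theta_p$, plus one at a flex.

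To bound $\sR$, take a uniformizer on the normalization of $\pi(\{v=0\})$, extend its pull-back to $U_p$, and form the trace to $S_p$. Since $\{v=0\}$ is the full preimage of its image, the resulting function $z$ has order $\rho_p$ on the branch. The map $(z,v)$ factors through $\pi$, so $\partial z/\partial\epsilon$ vanishes on the ramification divisor of $\pi$. Thus $\sR$ contributes at most $\rho_p-1$, plus one at a flex.

If $m(p)=3$ or $4$, then $u_3u_4\ne0$ at $p$, and $(u_3/u_4)^5\Theta$ is the pull-back of a one-form on $B$ which is regular at the image of $p$. So $\theta_p\ge e_p-1$, and there is nothing to prove when $i_p=0$.

The divisor $\sJ$ avoids the lines of types $(3,1,1,1)$, $(3,2,1)$ and $(4,1,1)$. Indeed, for these $f_x$ and $f_w$ have a common factor of degree at least two, which is prime to $G$ because $D$ is smooth. So a linear syzygy of $(f_x,f_w,G)$ would not involve $G$, which is impossible when $f$ has three distinct roots. In particular, $\sJ$ misses $E_p$ for type $(4,1,1)$, which gives the first assertion.

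There remain the lines with $f=x^mw^{6-m}$, where $m=3$ or $4$. Write $G=\sum G_ix^iw^{5-i}$, so that $G_0G_5\ne0$. The sections by nearby lines $Y=ax+bw$ can be put in the form
$$x^mw^{6-m}+\sum_{|i-m|\ge2}s_ix^iw^{6-i},\qquad s_i=G_{i-1}a+G_ib+\cdots,$$
and the stabilizing torus acts on $s_i$ with weight $i-m$. Use $(s_0,s_6)$ as coordinates, and put
$$\partial=-ms_0\,\partial/\partial s_0+(6-m)s_6\,\partial/\partial s_6.$$
The functions $(\partial-i+m)s_i$ are, up to units, coefficients of $\nu$, so they vanish on $\sJ$. For $i=1$ the linear term is $5G_0a-G_1b$. We may assume that $\sJ$ passes through the point. It is then smooth there, and transverse to $b=0$, which is the tangent to the branch of $\check D$ given by the flex $x=0$.

\emph{Type $(3,3)$.} Let $p$ be the flex $x=0$. For $i=5$ the linear term is $G_4a-5G_5b$, so $G_1G_4\ne0$. On the branch at $p$ we have $a\sim\epsilon^2$ and $b\sim\epsilon^3$, so $\sJ$ contributes $2$. Every nonconstant invariant monomial in the $s_i$ has order at least $4$ on the branch, whence $\theta_p\ge3$. The functions $s_1s_5$ and $s_0s_6$ descend to $M_6$ and have orders $4$ and $5$, whence $e_p=1$.

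These two functions have no common factor, so the map from the germ of $\check\bP^2$ to the torus quotient is finite. The branch is the full preimage of its image, the map is injective on it, and it is an immersion at its general point. So the map is generically injective, and $\sR$ does not pass through the point. Thus $i_p=2\le\theta_p$.

\emph{Type $(4,2)$.} The strict transform of $\sJ$ misses the branch given by the flex. Let $p$ be the base point. Its branch is $s_6=0$, and on it $(u_2,u_3,u_4)=(s_2,s_1,s_0)$. Let $i$ be the intersection number in $\check\bP^2$ of $\sJ$ with this branch. On the branch, $(\partial+3)s_1$ and $(\partial+2)s_2$ have the same orders as $s_1$ and $s_2$. So $u_2$ and $u_3$ have order at least $i$, and $\theta_p\ge2i-1$.

In $\check\bP^2$, $\sJ$ meets the other branch with multiplicity $3$. In $\tilde\bP$, it meets $E$ with multiplicity $1/4$. Locally $\sD$ is the pull-back of $\check D$ minus $10E$, so $\sJ$ contributes $i+3-\frac52$. Since $\sR\le\sJ$, we get $i_p\le2i+1\le\theta_p+2$.
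\end{proof}

\subsection{Degree of the map}

\begin{thm}\label{six}
Every correspondence between smooth plane sextics is linear.
\end{thm}

\begin{proof}
Suppose not, and order the curves as in Proposition \ref{ineq}. By Lemmas \ref{nopole} and \ref{special}, $n_5+n_6>0$ and $\Theta\ne0$. Summing the bounds of Lemma \ref{bounds} gives
$$(\sJ+\sR)\cdot\sD\le\sum\theta_p+\sum(\rho_p-1)+2(n_5+n_6+y)-2\sum_{m(p)=3,4}(e_p-1).$$
Combine this with Proposition \ref{ineq}, using $y\le n_4$ and $n_3+2n_4+3n_5+4n_6=72$. The result is
\begin{equation}\label{key}
\sum_{p\in D}(\rho_p-1)-18\ \ge\ 2\sum_{m(p)=3,4}e_p+7n_5+8n_6.
\end{equation}

\emph{Step 1 ($n_3=n_4=0$).} By the Hurwitz formula for $D\to B$, the left side of \eqref{key} is at most $2N$. So no fiber of $D\to B$ consists entirely of flexes with $m=3$ or $4$. The base points map to $(0:0:1)\in\bP(2,3,4)$, so they play no role in what follows.

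Suppose that $m(p)=4$, and let $p'$ be in the same fiber. It maps to $o_4$, so either $m(p')=4$ or its tangent line has type $(2,2,1,1)$. In the second case $\tilde\bP\to S$ is locally finite at this line, hence open there. A curve through the line would then map into the image of $E_p$, contrary to $(**)$. So the fiber consists of flexes with $m=4$, a contradiction.

Suppose that $m(p)=3$, and choose $p$ on a line of type $(3,2,1)$ if there is one. A point $p'$ in the same fiber maps to $o_3$. So either $m(p')=3$, or $p'$ is the double point on a line of type $(3,2,1)$. To exclude the second case, consider the $j$-invariant of the four residual points on a tangent line, which is a function on $B$. It tends to $\infty$ at $p$, where just two of the four points collide. At $p'$, three of them collide as the roots of a cubic $X^3-aX-b$ with $b\sim\epsilon$ and $a=O(\epsilon)$, so it tends to $0$. Again the fiber consists of flexes, a contradiction.

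\emph{Step 2 (the image of the dual curve).} There are now no base points, and $7n_5+8n_6=4\ell$. Let $\sB$ be the normalization of the image of $D$ in the stack $\bP(2,3,4)$. Its generic stabilizer is trivial, because those of $o_5$ and $o_6$ are. Its orbifold points have orders in $\{2,3,4\}$. The ramification indices $r_p$ of $D\to\sB$ satisfy $r_p\ge\rho_p$, and
$$\sum(r_p-1)=18+\tau\ell,\qquad \tau=\deg T_{\sB}/\deg\sO_{\sB}(1).$$
So \eqref{key} gives $\tau\ge4$. In particular, $\sB$ is rational with at most three orbifold points.

Let $n$ be the least common multiple of their orders, so that $n\deg\sO_{\sB}(1)$ is a positive integer. The integer $n\deg T_{\sB}$ is at most $2$ if there are no orbifold points or three. It is $r+1$ for one point of order $r$, and $(r+r')/\gcd(r,r')$ for two points of orders $r,r'$. Hence $\sB$ is one of
$$\bP(1,3),\qquad\bP(1,4),\qquad\bP(2,3),\qquad\bP(3,4),$$
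and $\sO_{\sB}(1)$ is the generator of its Picard group. On $\bP(1,4)$ and $\bP(3,4)$ we would have $\Theta=0$.

On $\bP(1,3)$, with coordinates $s,t$ of weights $1,3$, we may write
$$(u_2,u_3,u_4)=(s^2,\ t,\ c_1st+c_2s^4).$$
If $c_1\ne0$, this map is an immersion. In the first paragraph of the proof of Lemma \ref{bounds} we may then replace $\theta_p$ by $r_p-1$. This lowers $\sum\theta_p=18+5\ell$ to $18+4\ell$, so it raises the right side of \eqref{key} to $5\ell$. But here $\tau=4$, a contradiction.

In the remaining cases $u_4/u_2^2$ is constant. By Lemma \ref{special}, $D$ is the Fermat sextic.

\emph{Step 3 (the Fermat sextic).} The catalecticant now vanishes on the line sections of $D$, hence on those of $D'$. By Lemmas \ref{nopole} and \ref{special}, $D'$ is also the Fermat sextic. On a general line, each equation restricts to the sum of the sixth powers of the three coordinates. Such an expression is unique, because sixth powers of at most six pairwise independent binary linear forms are linearly independent. So $\hat\gamma$ is the restriction of one of the finitely many matrices which permute the coordinates and multiply them by sixth roots of unity. The correspondence is therefore linear, which is the final contradiction.
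\end{proof}

\begin{corollary}
The Main Theorem holds for $d=6$.
\end{corollary}

\begin{proof}
This follows from Theorem \ref{six}, as explained in \S\ref{corr}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} P.~Aluffi and C.~Faber, \emph{Linear orbits of smooth plane curves}, J. Algebraic Geom. \textbf{2} (1993), 155--184.

\bibitem{CL} C.~Cadman and R.~Laza, \emph{Counting the hyperplane sections with fixed invariants of a plane quintic}, arXiv:math/0608463.

\bibitem{Do} R.~Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{50} (1983), 325--353.

\bibitem{E} E.~B.~Elliott, \emph{An introduction to the algebra of quantics}, second ed., Clarendon Press, Oxford, 1913.

\bibitem{FG} D.~Faro and F.~Gounelas, \emph{Ramification of the moduli map for hyperplane sections of K3s and hypersurfaces}, arXiv:2609.29501.

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel, and J.~Watanabe, \emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra \textbf{262} (2003), 99--126.

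\bibitem{LPST} M.~Lee, A.~Patel, H.~Spink, and D.~Tseng, \emph{Orbits in $(\mathbb P^r)^n$ and equivariant quantum cohomology}, arXiv:1805.08181.

\bibitem{OSS} C.~Okonek, M.~Schneider, and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Progr. Math., vol.~3, Birkh\"auser, Boston, 1980.

\bibitem{P} A.~Patel, \emph{Moduli of linear sections of a general hypersurface}, arXiv:1605.01788.

\bibitem{PRT} A.~Patel, E.~Riedl, and D.~Tseng, \emph{Moduli of linear slices of high degree smooth hypersurfaces}, Algebra Number Theory \textbf{18} (2024), no.~12.

\end{thebibliography}

\end{document}
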